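\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sm}{\mathbb S_+^m}
\newcommand{\Ht}{\widetilde H}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[The fractional $p$-biharmonic inverse problem]{The fractional $p$-biharmonic inverse problem:\\ global uniqueness without monotonicity}
\author{Claude}
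\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kar, Railo and Zimmermann recovered a semicontinuous conformal factor in a fractional $p$-biharmonic system from exterior data, under a monotonicity assumption. We show that for every $p\in(1,\infty)\setminus\{2\}$ the partial Dirichlet-to-Neumann map determines the whole matrix coefficient almost everywhere in $\R^n$. The coefficient is only assumed to be measurable, bounded and uniformly elliptic. Inputs and observations may lie in disjoint open sets; for $p\geq3$ these sets are required to meet a common component of the exterior. A conformal factor is determined, off the boundary of the domain, by two explicit measurements. For $p=2$ the result with disjoint sets is false in general, and we prove uniqueness from the full map and in two partial data cases. The main proof uses oscillating exterior data to change the constitutive law in the control region.
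\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Replacing the two Laplacians in the $p$-biharmonic operator $\Delta(|\Delta u|^{p-2}\Delta u)$ by fractional ones, and inserting a matrix weight, leads to the \emph{anisotropic fractional $p$-biharmonic operator}
\[
(-\Delta)^s_{p,A}u=(-\Delta)^{s/2}\big(|A^{1/2}(-\Delta)^{s/2}u|^{p-2}A(-\Delta)^{s/2}u\big)
\]
of Kar, Railo and Zimmermann \cite{KRZ23}. Here $u\colon\R^n\to\R^m$, $1<p<\infty$ and $s\in(0,\infty)\setminus2\N$. The weight $A$ belongs to the class $\Sm$ of measurable, symmetric, bounded and uniformly positive definite $m\times m$ matrix fields on $\R^n$. Let $\Omega\subset\R^n$ be a nonempty bounded open set and $\Omega_e=\R^n\setminus\overline\Omega$. We consider the exterior value problem
\begin{equation}\label{eq:problem}
\begin{split}
(-\Delta)^s_{p,A}u&=0\quad\text{in }\Omega,\\
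u&=f\quad\text{in }\Omega_e.
\end{split}
\end{equation}
The inverse problem is to find $A$, which is unknown in all of $\R^n$, by applying data $f$ in one exterior open set and observing $(-\Delta)^s_{p,A}u$ in another.

Our approach rests on the nonlinearity. The equation relates the field $(-\Delta)^{s/2}u$ to a flux through a pointwise law. Exterior data can make this field oscillate arbitrarily in the control region, and in the limit the law is replaced there by an average of its translates. When $p=2$ such averaging changes nothing. When $p\neq2$ it creates sources, extra stiffness or voids, and two coefficients with equal data still have equal data after these changes.

Section~\ref{sec:main} states the results and relates them to earlier work. Section~\ref{sec:prelim} collects the tools on the fractional Laplacian. The averaged laws are constructed in Section~\ref{sec:laws} and used in Section~\ref{sec:global} to prove the main theorem. Section~\ref{sec:finite} deals with one or two measurements, and Section~\ref{sec:linear} with $p=2$.

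\section{Main results and comparison with earlier work}\label{sec:main}

We write
\[
D=(-\Delta)^{s/2},\qquad a(x,\xi)=|A(x)^{1/2}\xi|^{p-2}A(x)\xi,\qquad Z=\Ht^{s,p}(\Omega;\R^m),
\]
and usually suppress $x$. For $f\in H^{s,p}(\R^n;\R^m)$ there is a unique $u_f\in f+Z$ with $Da(Du_f)=0$ in $\Omega$ \cite[Theorem 5.8]{KRZ23}. The Dirichlet-to-Neumann (DN) map acts from $X_p=H^{s,p}(\R^n;\R^m)/Z$ to its dual by
\[
\langle\Lambda_Af,g\rangle=\int_{\R^n}a(Du_f)\cdot Dg\,dx,
\]
and $\Lambda_Af|_W$ is its restriction to $g\in C_c^\infty(W;\R^m)$. A \emph{conformal factor} is a function $\sigma\in L^\infty(\R^n)$ with a positive lower bound. When $A$ is fixed we put $\Lambda_\sigma=\Lambda_{\sigma^{2/p}A}$, which corresponds to the law $\sigma a$.

\subsection{On global uniqueness in the nonlinear case}

In \cite[Theorems 2.4 and 2.5]{KRZ23} the matrix $A$ is known, $\sigma_1\geq\sigma_2$, the factor $\sigma_1$ is lower semicontinuous and $\sigma_2$ is upper semicontinuous. Under these assumptions one measurement in a set $W\subset\Omega_e$ gives $\sigma_1=\sigma_2$ outside $W$, and two measurements give equality everywhere. Question~8.2 of that paper asks for uniqueness under mild structural conditions. For $p\neq2$ no such condition is needed.

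\begin{theorem}[Global uniqueness]\label{thm:main}
Let $p\in(1,\infty)\setminus\{2\}$, $A_1,A_2\in\Sm$, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. If $p\geq3$, assume that $W_1$ and $W_2$ meet a common connected component of $\Omega_e$. If
\begin{equation}\label{eq:data}
\Lambda_{A_1}f|_{W_2}=\Lambda_{A_2}f|_{W_2}\quad\text{for all }f\in C_c^\infty(W_1;\R^m),
\end{equation}
then $A_1=A_2$ a.e.\ in $\R^n$.
\end{theorem}

The condition on components holds automatically if $W_1=W_2$, as in \cite{KRZ23}, or if $\Omega_e$ is connected. The boundary of $\Omega$ may have positive measure. The value $p=2$ has to be excluded. Indeed, let $p=2$, let $s$ be an odd integer and let $W_1\cap W_2=\emptyset$. For $A=c\mathbf 1_m$ we have $\Lambda_Af=c(-\Delta)^su_f$, which vanishes in $W_2$ for every $c>0$.

Uniqueness from two arbitrary exterior sets was first proved by Ghosh, Salo and Uhlmann \cite{GSU20}, for a potential in the fractional Schr\"odinger equation. We use their duality between unique continuation and Runge approximation several times. For leading coefficients, the closest results concern the linear fractional conductivity equation. There the data with $W_1=W_2$ determine the conductivity in $\R^n$ \cite{CRZ22}, and Uhlmann and Zimmermann \cite{UZ26} extended this to bounded measurable conductivities. With disjoint sets uniqueness fails for that equation \cite{RZ22}. For the fractional $p$-Laplacian, \cite{KLZ22} recovers the coefficient in the measurement set, and globally if it is real analytic. We know of no earlier uniqueness result for \eqref{eq:problem} without monotonicity.

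\subsection{On finitely many measurements}

\begin{theorem}[Two measurements]\label{thm:two}
Let $p\in(1,\infty)\setminus\{2\}$ and let $W\subset\Omega_e$ be a nonempty open set. There are $f_1,f_2\in\Ht^{s,p}(W;\R^m)$ such that the following holds for every $A\in\Sm$ and all conformal factors $\sigma_1,\sigma_2$. If $\Lambda_{\sigma_1}f_k|_W=\Lambda_{\sigma_2}f_k|_W$ for $k=1,2$, then $\sigma_1=\sigma_2$ a.e.\ in $\R^n\setminus\partial\Omega$. If $\sigma_1=\sigma_2$ a.e.\ in $W$ is known in advance, the measurement with $f_2$ alone suffices.
\end{theorem}

The data are nonnegative functions times a fixed vector, and they have point singularities. Singular solutions are a classical tool in the Calder\'on problem \cite{Ale90}, and recovery of a potential from one nonlocal measurement is due to \cite{GRSU20}. The next result shows that monotonicity cannot simply be deleted from \cite[Theorem 2.4]{KRZ23}. It also explains why we use two data, and why they are singular.

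\begin{proposition}[Failure of one measurement]\label{prop:one}
Let $m=1$, $A=1$, $1<p<\infty$, $0<s<2$ and $W\Subset\Omega_e$. Let $f\in H^{s,p}(\R^n)$ be nonnegative, nonzero and compactly supported in $W$. Then there are conformal factors with $\Lambda_{\sigma_1}f|_W=\Lambda_{\sigma_2}f|_W$ which are continuous and different outside a large ball. If $f$ is smooth, one can arrange that $\sigma_1=\sigma_2$ in $W$.
\end{proposition}

\subsection{On the linear case}

\begin{theorem}[Uniqueness for $p=2$]\label{thm:linear}
Let $p=2$, $A_1,A_2\in\Sm$, and suppose that \eqref{eq:data} holds with $W_1=W_2=W$. Then $A_1=A_2$ a.e.\ in $W$. Moreover, $A_1=A_2$ a.e.\ in $\R^n$ in each of the following cases, where $B\Subset W$ is some ball:
\begin{enumerate}[(i)]
\item\label{it:rough} there is no real analytic $h\colon B\to\R^m$, $h\not\equiv0$, for which $A_1h$ agrees a.e.\ with a real analytic function;
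\item\label{it:const} $A_1$ is constant in $B$, $n\geq2$, and $B$ lies in the unbounded component of $\Omega_e$;
\item\label{it:full} $\Lambda_{A_1}=\Lambda_{A_2}$ as maps from $X_2$ to $X_2^*$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:linear} together answer \cite[Question 8.2]{KRZ23} for all exponents.

\begin{corollary}
For every $1<p<\infty$ the map $A\mapsto\Lambda_A$ is injective on $\Sm$.
\end{corollary}

Two partial data cases are not settled here. The first is $p=2$ and $W_1=W_2=W$ when none of \ref{it:rough}--\ref{it:full} holds. For $m=1$ this requires $A_1$ to be real analytic on a dense open subset of $W$. The second is $p\geq3$ when $W_1$ and $W_2$ meet no common component of $\Omega_e$.

\subsubsection{Comparison with the $p$-Calder\'on problem}
The local problem for $\operatorname{div}(\sigma|\nabla u|^{p-2}\nabla u)=0$ was introduced in \cite{SZ12}, and interior uniqueness was first obtained under monotonicity \cite{GKS16}. C\^arstea and Feizmohammadi \cite{CF24} removed this assumption for smooth weights in the plane, by linearizing at a solution without critical points. Lemma~\ref{lem:linearize} uses a linearization of the same kind. The description of oscillating fields by averaged laws is the standard Young measure idea; see \cite{Tar79}.

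\section{Preliminaries}\label{sec:prelim}

\subsection{The fractional Laplacian}

Let $1<r<\infty$. We denote by $H^{t,r}$ the Bessel potential spaces on $\R^n$, and by $\Ht^{s,r}(V)$ the closure of $C_c^\infty(V)$ in $H^{s,r}$. The space $\Ht^{s,r}(\Omega)$ embeds compactly in $L^r$, and we give it the equivalent norm $\norm{Dz}_{L^r}$ \cite[Theorems 3.1 and 3.2]{KRZ23}. For $v\in L^{p'}$ we regard $Dv|_\Omega$ as the functional $z\mapsto\int v\cdot Dz\,dx$ in $Z^*$. If $t\in(0,\infty)\setminus2\N$, then
\begin{equation}\label{eq:kernel}
(-\Delta)^{t/2}u(x)=c_{n,t}\int_{\R^n}\frac{u(y)}{|x-y|^{n+t}}\,dy\qquad\text{for }x\notin\supp u,
\end{equation}
where $c_{n,t}\neq0$, and $c_{n,t}<0$ if $t<2$. For distributions the integral is a duality pairing. We use the following unique continuation property, which extends \cite{GSU20,CMR21}.

\begin{theorem}[{UCP, \cite[Theorem 2.2]{KRZ23}}]
Let $t\in\R$ and $u\in H^{t,r}$. If $u=Du=0$ in a nonempty open set, then $u\equiv0$.
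\end{theorem}

\begin{lemma}[Analyticity]\label{lem:analytic}
Let $u\in L^r$ and let $V$ be open.
\begin{enumerate}[(i)]
\item If $u=0$ in $V$, then $Du$ is real analytic in $V$. If $Du=0$ in $V$, then $u$ is real analytic in $V$. In both cases this analytic function is nonzero a.e.\ in $V$, unless $u\equiv0$.
\item If $u$ has compact support and is real analytic in $V$, then $Du$ is real analytic in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in \eqref{eq:kernel} extends holomorphically in $x$. Hence $(-\Delta)^{t/2}u$ is analytic off the support of $u$, also for $u$ in a Bessel potential space of negative order. If $Du=0$ in $V$ and $k>s/2$ is an integer, it follows that $(-\Delta)^ku=(-\Delta)^{k-s/2}Du$ is analytic in $V$. Then so is $u$, by elliptic regularity. An analytic function that vanishes on a set of positive measure vanishes on an open set, and then the UCP applies. Part (ii) holds because convolution with a distribution that is analytic off the origin does not enlarge the analytic singular support; see \cite[Section 8.5]{Hor03}.
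\end{proof}

\begin{lemma}[Compactness and local coercivity]\label{lem:coercive}
\leavevmode
\begin{enumerate}[(i)]
\item If $K\subset\Omega_e$ is compact, the maps $Z\ni z\mapsto Dz|_K\in C(K)$ and $L^{p'}(K)\ni\phi\mapsto D\phi|_\Omega\in Z^*$ are compact.
\item If $V\supset\overline\Omega$ is open, then $\norm{Dz}_{L^r(\R^n)}\leq C\norm{Dz}_{L^r(V)}$ for all $z\in\Ht^{s,r}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} the first map factors through the compact embedding $Z\subset L^p$. The second map is compact by duality. If (ii) fails, there are $z_k$ with $\norm{Dz_k}_{L^r}=1$ and $\norm{Dz_k}_{L^r(V)}\to0$. A subsequence converges in $L^r$ to some $z$ with $z=Dz=0$ in $V\setminus\overline\Omega\neq\emptyset$, so $z=0$. But \eqref{eq:kernel} gives $\norm{Dz_k}_{L^r(\R^n\setminus V)}\leq C\norm{z_k}_{L^r}\to0$, a contradiction.
\end{proof}

\begin{lemma}[Realization of oscillating fields]\label{lem:parametrix}
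Let $B\Subset V$ be a ball in an open set. There is a linear map $P\colon L^\infty(B)\to H^{s,p}$ such that $P\omega$ has compact support in $V$ and $DP\omega\in L^\infty$. If $\omega_k\weak0$ weakly-$*$ in $L^\infty(B)$, then $DP\omega_k-\omega_k\to0$ in $L^p\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(\R^n)$ be even and equal to $1$ near $0$. The Fourier multiplier $Q$ with symbol $(1-\vartheta(\xi))|\xi|^{-s}$ maps $L^p$ to $H^{s,p}$. Outside any neighbourhood of the origin its kernel agrees with a Schwartz function. Take $\chi\in C_c^\infty(V)$ with $\chi=1$ near $\overline B$, and put $P=\chi Q$. Then
\[
\omega-DP\omega=\check\vartheta*\omega+D\big((1-\chi)Q\omega\big).
\]
The functions $\check\vartheta*\omega_k$ and $(1-\chi)Q\omega_k$ are bounded in the Schwartz space and tend to zero pointwise. Hence they tend to zero in the Schwartz space.
\end{proof}

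\subsection{The nonlinearity}

Put $J(t)=|t|^{p-2}t$. The map $a(x,\cdot)$ is a homeomorphism of $\R^m$ with $a(t\xi)=J(t)a(\xi)$. It determines $A(x)$, since $a(\xi)\cdot\xi=|A^{1/2}\xi|^p$. We use the standard inequalities
\begin{equation}\label{eq:ineq}
\begin{split}
(a(\xi)-a(\eta))\cdot(\xi-\eta)&\geq c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|a(\xi)-a(\eta)|&\leq C(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{split}
\end{equation}
If $p>2$, then $a$ is $C^1$ in $\xi$, with
\begin{equation}\label{eq:derivative}
a'(\xi)=|A^{1/2}\xi|^{p-2}A+(p-2)|A^{1/2}\xi|^{p-4}\,(A\xi)\otimes(A\xi),\qquad a'(0)=0.
\end{equation}
This matrix is symmetric and comparable to $|\xi|^{p-2}\mathbf 1_m$. On bounded sets it is H\"older continuous in $\xi$ with exponent $\min\{1,p-2\}$, uniformly in $x$.

\subsection*{Conventions}
The law belonging to $A_j$ is $a_j$. Functions are real or $\R^m$-valued, and we omit the target space when it is clear. Functions on a subset of $\R^n$ are extended by zero. We write $X\approx Y$ if $X/Y$ lies between two positive constants. Finally, $h_k(x)=\operatorname{sign}\sin(kx_1)$.

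\section{Averaged laws and oscillating exterior data}\label{sec:laws}

\subsection{Well-posedness and convergence}

\begin{definition}[Laws]\label{def:law}
Let $A\in\Sm$ and let $K\subset\Omega_e$ be compact. A \emph{law for $A$, modified on $K$,} is a map $b(x,\xi)\in\R^m$, measurable in $x$, with the following properties.
\begin{enumerate}[(a)]
\item There is $F\in L^p(\R^n\setminus K)$ such that $b(x,\xi)=a(x,F(x)+\xi)$ for $x\notin K$.
\item The maps $b(x,\cdot)$, $x\in K$, are monotone. On bounded sets they are uniformly bounded and uniformly equicontinuous.
\end{enumerate}
For laws with the same $A$ and $K$, we write $b^k\to b$ if $F^k\to F$ in $L^p(\R^n\setminus K)$, the bounds in (b) are uniform in $k$, and $b^k(\xi)\weak b(\xi)$ in $L^{p'}(K)$ for every $\xi\in C(K;\R^m)$.
\end{definition}

\begin{lemma}\label{lem:law}
Let $b$ be a law and $R\in Z^*$. There is a unique $z\in Z$ with $Db(Dz)|_\Omega=R$, and it depends continuously on $R$. Let $v[b]=b(Dz)$ be the flux of the solution with $R=0$. If $b^k\to b$, then $v[b^k]\weak v[b]$ in $L^{p'}$.
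\end{lemma}

\begin{proof}
The map $z\mapsto b(Dz)$ is continuous from $Z$ to $L^{p'}$, by \eqref{eq:ineq} and Lemma~\ref{lem:coercive}(i). Let $z,z'\in Z$, $t=\norm{z-z'}_Z>0$ and $M=\norm{F+Dz'}_{L^p(\R^n\setminus K)}$. We drop the nonnegative contribution of $K$, and use \eqref{eq:ineq}, Lemma~\ref{lem:coercive}(ii) and, if $p<2$, H\"older's inequality. This gives
\begin{equation}\label{eq:stability}
\int(b(Dz)-b(Dz'))\cdot D(z-z')\,dx\geq c\,t^2\min\{t^{p-2},(M+t)^{p-2}\},
\end{equation}
where $c$ depends only on $p,s,\Omega,A$ and $K$. So the operator $z\mapsto Db(Dz)|_\Omega$ is continuous, strictly monotone and coercive. It is bijective by the Browder--Minty theorem, and its inverse is continuous by \eqref{eq:stability}.

Let $z_k$ and $z$ be the solutions for $b^k$ and $b$ with $R=0$. Then $b^k(Dz)\to b(Dz)$, strongly outside $K$ and weakly on $K$. By Lemma~\ref{lem:coercive}(i), $Db^k(Dz)|_\Omega\to0$ in $Z^*$. Now \eqref{eq:stability} for $b^k$ gives $z_k\to z$ in $Z$. In particular $Dz_k\to Dz$ uniformly on $K$, and therefore $b^k(Dz_k)-b^k(Dz)\to0$ in $L^{p'}$.
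\end{proof}

\subsection{Matched pairs}

From now until the end of Section~\ref{sec:global} we assume $p\neq2$ and \eqref{eq:data}. Let $B_1\Subset W_1$ be any ball. A pair $(b_1,b_2)$ of laws for $A_1,A_2$ is called \emph{matched} if
\[
D(v[b_1]-v[b_2])=0\quad\text{in }W_2.
\]
This notion does not depend on $K$. By Lemma~\ref{lem:law}, limits of matched pairs are matched. Assumption \eqref{eq:data} says that the laws $a_j(Df+\cdot)$ are matched for all $f\in C_c^\infty(W_1)$.

\begin{lemma}[Averaging]\label{lem:average}
Let $f\in C_c^\infty(W_1)$. Let $\eta$ be a random variable with finitely many values in $L^\infty(B_1;\R^m)$ and $\E\eta=0$. Then the laws $b_j(\xi)=\E\,a_j(Df+\eta+\xi)$ are matched.
\end{lemma}

\begin{proof}
By mollification, the laws $a_j(Df'+\cdot)$ are matched whenever $f'\in H^{s,p}$ has compact support in $W_1$ and $Df'$ is bounded. Suppose that $\eta=\eta_i$ with probability $\theta_i$. Split $[0,1)$ into intervals of lengths $\theta_i$, and let $\chi_i$ be their indicator functions, extended periodically. Then $\chi_i(kx_1)\weak\theta_i$, so $\omega_k=\sum_i\chi_i(kx_1)\eta_i\weak0$. By Lemma~\ref{lem:parametrix}, the data $f_k=f+P\omega_k$ satisfy $Df_k-Df-\omega_k\to0$ in $L^p\cap L^\infty$. Since
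\[
a_j(Df+\omega_k+\xi)=\sum_i\chi_i(kx_1)\,a_j(Df+\eta_i+\xi),
\]
the laws $a_j(Df_k+\cdot)$, regarded as modified on $\overline{B_1}$, converge to $b_j$.
\end{proof}

There are real random variables $\tau,\tau'$, with two values each, such that
\begin{equation}\label{eq:tau}
\E\tau=0,\quad\E J(\tau)=1,\qquad\E\tau'=1,\quad\E J(\tau')=0.
\end{equation}
Indeed, if $t=2$ with probability $\theta$ and $t=-1$ otherwise, then $\E t=3\theta-1$ and $\E J(t)=(2^{p-1}+1)\theta-1$. Because $p\neq2$, these vanish at different values of $\theta$, and \eqref{eq:tau} follows by scaling.

\begin{lemma}[Sources, stiffness and shifts]\label{lem:limits}
\leavevmode
\begin{enumerate}[(i)]
\item Let $p>2$, $f\in C_c^\infty(W_1)$ and $e_0,\dots,e_N\in L^\infty(B_1;\R^m)$. Then the following laws are matched:
\[
b_j(\xi)=a_j(Df+\xi)+a_j'(e_0)(Df+\xi)+\sum_{l=1}^Na_j(e_l).
\]
\item Let $p<3$. Then the laws $a_j(F+\cdot)$ are matched for every $F\in L^p(\R^n;\R^m)$ that is bounded on $B_1$.
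\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be large. Let $\eta=\pm Te_0$ with probability $T^{2-p}/2$ each, let $\eta=T\tau e_l$ with probability $T^{1-p}$ for each $l\geq1$, and let $\eta=0$ otherwise. Here $\tau$ is drawn independently. Then $\E\eta=0$. On $B_1$, homogeneity gives
\[
\E a_j(\eta+\xi)=(1-o(1))a_j(\xi)+\frac T2\big(a_j(e_0+\xi/T)-a_j(e_0-\xi/T)\big)+\sum_{l=1}^N\E a_j(\tau e_l+\xi/T).
\]
As $T\to\infty$ this tends to $a_j(\xi)+a_j'(e_0)\xi+\sum_la_j(e_l)$, uniformly in $x$ and for bounded $\xi$. Apply Lemma~\ref{lem:average} and pass to the limit.

(ii) Let $\beta\in L^\infty(B_1;\R^m)$. Let $\eta=\beta$ with probability $T/(T+1)$, and $\eta=-T\tau'\beta$ otherwise. Then $\E\eta=0$. By \eqref{eq:tau} we have $\E a_j(-T\tau'\beta)=0$. So \eqref{eq:ineq} gives $|\E a_j(\xi-T\tau'\beta)|\leq C(1+T^{p-2})=o(T)$ for bounded $\xi$. Letting $T\to\infty$, we find that the laws $a_j(Df+\beta+\cdot)$ are matched for all $f\in C_c^\infty(B_1)$.

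The restrictions of these $Df$ are dense in $L^p(\R^n\setminus\overline{B_1})$. Indeed, an annihilating $v\in L^{p'}$ satisfies $v=Dv=0$ in $B_1$, so $v=0$ by the UCP. Choose $f_k$ with $Df_k\to F$ in this space, and put $\beta_k=(F-Df_k)1_{B_1}$. Then $a_j(Df_k+\beta_k+\cdot)\to a_j(F+\cdot)$.
\end{proof}

\section{The inverse problem for $p\neq2$}\label{sec:global}

Let $B_1\Subset W_1$ and $B_2\Subset W_2$ be balls with disjoint closures.

\subsection{The case $1<p<2$}

Here we can make the flux vanish in the observation set.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p<2$]
Put $G=\R^n\setminus(\overline{B_1}\cup\overline{B_2})$. Let $F\in L^p(G)$ and $0\neq e_0\in\R^m$. By Lemma~\ref{lem:limits}(ii), the laws $a_j(F+Th_k1_{B_2}e_0+\cdot)$ are matched. Regard them as modified on $\overline{B_2}$ and let $k\to\infty$. On $B_2$ the limit is
\[
\tfrac12\big(a_j(Te_0+\xi)-a_j(Te_0-\xi)\big)=O(T^{p-2})
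\]
for bounded $\xi$. Letting $T\to\infty$, we see that the laws $b_j=1_{\R^n\setminus B_2}\,a_j(F+\cdot)$ are matched. Both $v[b_1]-v[b_2]$ and $D(v[b_1]-v[b_2])$ vanish in $B_2$. By the UCP, $v[b_1]=v[b_2]$.

Now let $\chi\in L^{p'}(G;\R)$ satisfy $D\chi=0$ in $\Omega$. Let $e\in\R^m$ and choose $F=a_1^{-1}(\chi e)$. The solution for $b_1$ is $z_1=0$, with flux $\chi e$. Therefore the solution $z_2$ for $b_2$ satisfies $a_2(F+Dz_2)=\chi e$ outside $B_2$. In $B_1$ this says $Dz_2=0$, so $z_2=0$ by the UCP. Thus $a_1^{-1}(\chi e)=a_2^{-1}(\chi e)$. By homogeneity, and using a countable dense set of vectors $e$, we get $A_1=A_2$ a.e.\ on $\{\chi\neq0\}$.

Let $E\subset G$ be a bounded measurable set on which $A_1\neq A_2$. We have shown that $\int_E\chi\,dx=0$ for every $\chi$ as above. These $\chi$ form the annihilator of $\{Dz|_G:z\in\Ht^{s,p}(\Omega;\R)\}$, which is closed in $L^p(G)$ by Lemma~\ref{lem:coercive}(ii). Hence $1_E=Dz$ in $G$ for some such $z$. Outside a large ball $z=Dz=0$, so $z=0$ and $|E|=0$. Thus $A_1=A_2$ a.e.\ in $G$. Since the balls can be taken arbitrarily small, the proof is complete.
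\end{proof}

\subsection{The case $p>2$}

If $p<3$, apply Lemma~\ref{lem:limits}(ii) to $F=Df$ with $f\in C_c^\infty(W_2)$. It shows that \eqref{eq:data} also holds with $W_1$ replaced by $W_2$. So for every $p>2$ we may assume that $B_1$ and $B_2$ lie in one component $U$ of $\Omega_e$.

\begin{lemma}[Determination in the control region]\label{lem:control}
We have $A_1=A_2$ a.e.\ in $B_1$.
\end{lemma}

\begin{proof}
The pairs $(\phi_1,\phi_2)=\sum_l(a_1(e_l),a_2(e_l))$, with finitely many $e_l\in L^\infty(B_1)$, form a vector space. By Lemma~\ref{lem:limits}(i) the laws $a_j+\phi_j$ are matched. Testing the equations with their solutions $z_j$ gives $\norm{a_j(Dz_j)}_{L^{p'}}\leq C\norm{D\phi_j|_\Omega}_{Z^*}$. Let $0\neq g\in H^{s,p}$ have compact support in $B_2$. Then
\[
\Big|\int(\phi_1-\phi_2)\cdot Dg\,dx\Big|=\Big|\int(a_1(Dz_1)-a_2(Dz_2))\cdot Dg\,dx\Big|\leq C_g\sum_{j=1}^2\norm{D\phi_j|_\Omega}_{Z^*}.
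\]
By the Hahn--Banach theorem and reflexivity, there are $y_1,y_2\in Z$ such that the functions $\zeta_j=D(g+y_j)$ satisfy $\int\phi_1\cdot\zeta_1\,dx=\int\phi_2\cdot\zeta_2\,dx$ for all these pairs. Taking $e_1=1_Ee$ with $E\subset B_1$ measurable, we obtain for a.e.\ $x\in B_1$
\begin{equation}\label{eq:pointwise}
|A_1^{1/2}e|^{p-2}\,e\cdot A_1\zeta_1=|A_2^{1/2}e|^{p-2}\,e\cdot A_2\zeta_2\quad\text{for all }e\in\R^m.
\end{equation}
By Lemma~\ref{lem:analytic}, $\zeta_j$ is analytic and a.e.\ nonzero in $\Omega_e\setminus\supp g$. The two linear forms in \eqref{eq:pointwise} have the same sign, so they are positive multiples of each other. Cancelling them and using $p\neq2$, we see that $A_2(x)$ is a multiple of $A_1(x)$. So $a_2=\kappa a_1$ in $B_1$ for a positive function $\kappa$, which does not depend on $g$. Now \eqref{eq:pointwise} becomes
\begin{equation}\label{eq:kappa}
\zeta_1=\kappa\zeta_2\quad\text{a.e.\ in }B_1.
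\end{equation}

It remains to prove that $\kappa=1$. First take $g$ supported in a ball $B'\Subset B_2$, and put $G_1=\zeta_1\cdot\zeta_2$ and $G_2=|\zeta_2|^2$. Then $\kappa=G_1/G_2$ a.e.\ in $B_1$. Both functions are analytic in the component $U'$ of $U\setminus\overline{B'}$ that contains $B_1$. Since $U$ is connected, $\overline{U'}$ meets $\partial B'$, so $U'$ meets $B_2$.

Suppose that $G_1\not\equiv G_2$ in $U'$. Choose a ball $B''=B_\rho(x_0)\Subset U'\cap B_2$ with $G_1\neq G_2$ on $\overline{B''}$. Keep $G_1,G_2$ fixed, and apply \eqref{eq:kappa} to the new function $g=(\rho^2-|x-x_0|^2)_+^Ne$, where $e\neq0$ and $N>s$ is an integer. With the corresponding $y_1,y_2$ we get
\[
(G_2-G_1)Dg=G_1Dy_2-G_2Dy_1\quad\text{in }B_1.
\]
By analyticity this holds in the component of $U'\setminus\overline{B''}$ that contains $B_1$. The closure of this component contains a point of $\partial B''$. The functions $G_j$ and $Dy_j$ are analytic near that point, so all derivatives of $Dg$ stay bounded as we approach it. On the other hand, \eqref{eq:kernel} with $t=s+2k$ gives $|\Delta^kDg|\geq c\,d^{N-s-2k}$ at small distance $d$ from $\overline{B''}$. For large $k$ this is a contradiction.
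\end{proof}

From now on $L$ denotes a matrix field $L=a_1'(e_0)=a_2'(e_0)$ with $e_0\in L^\infty(B_1)$. The class of these fields contains $0$ and is closed under multiplication by positive constants.

\begin{lemma}[Interior sources]\label{lem:interior}
Let $f\in C_c^\infty(W_1)$, $z_1,z_2\in Z$ and
\[
\psi=a_1(Df+Dz_1)-a_2(Df+Dz_2)+L\,D(z_1-z_2).
\]
If $D\psi=0$ in $\Omega$, then $D\psi=0$ in $W_2$.
\end{lemma}

\begin{proof}
Put $b_j(\xi)=a_j(Df+\xi)+L(Df+\xi)$. By assumption $R=Db_j(Dz_j)|_\Omega$ does not depend on $j$. The functionals $D\phi|_\Omega$ with $\phi\in L^\infty(B_1)$ are dense in $Z^*$, because an annihilating $z\in Z$ satisfies $z=Dz=0$ in $B_1$. Choose $\phi_k\in L^\infty(B_1)$ with $-D\phi_k|_\Omega\to R$. By Lemma~\ref{lem:control} we can write $\phi_k=a_1(e)=a_2(e)$ with $e\in L^\infty(B_1)$. So the laws $b_j+\phi_k$ are matched, by Lemma~\ref{lem:limits}(i). Their solutions $z_j^k$ tend to $z_j$ by Lemma~\ref{lem:law}. The source $\phi_k$ cancels in the difference of the fluxes, which therefore equals $b_1(Dz_1^k)-b_2(Dz_2^k)$ and tends to $\psi$.
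\end{proof}

\begin{lemma}[Linearization]\label{lem:linearize}
Let $F=D(f+z_0)$ with $f\in C_c^\infty(W_1)$ and $z_0\in Z$. Suppose that $F$ is bounded, and that $|F|\geq c>0$ in a neighbourhood of $\overline\Omega$. Then $D(a_1(F)-a_2(F))=0$ in $\Omega\cup W_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:law} there is $z\in Z$ such that $\psi=a_1(F+Dz)-a_2(F)$ satisfies $D\psi=0$ in $\Omega$. By Lemma~\ref{lem:interior}, $D\psi=0$ in $W_2$ as well. It suffices to prove that $z=0$.

Fix $L$. For $0<\eps<1$, Lemma~\ref{lem:law} gives $y_\eps\in Z$ such that
\[
\psi_\eps=a_2(F+Dy_\eps)-a_2(F)+\eps L\,D(y_\eps-z)
\]
satisfies $D\psi_\eps=0$ in $\Omega$. The function $\psi-\psi_\eps$ has the form required in Lemma~\ref{lem:interior}, with $z_1=z_0+z$, $z_2=z_0+y_\eps$ and the field $\eps L$. Hence
\begin{equation}\label{eq:psieps}
D\psi_\eps=0\quad\text{in }\Omega\cup W_2.
\end{equation}
By Lemma~\ref{lem:coercive}(ii) and H\"older's inequality, $Z\subset\Ht^{s,2}(\Omega)$. Test \eqref{eq:psieps} with $y_\eps$. Using \eqref{eq:ineq}, the lower bound for $|F|$ and Lemma~\ref{lem:coercive}(ii) with $r=2$, we obtain
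\[
\norm{Dy_\eps}_{L^2}^2+\norm{Dy_\eps}_{L^p}^p\leq C\int(|F|+|Dy_\eps|)^{p-2}|Dy_\eps|^2\,dx\leq C\eps\norm{Dy_\eps}_{L^2}.
\]
Thus $\norm{Dy_\eps}_{L^2}\leq C\eps$ and $\norm{Dy_\eps}_{L^p}^p\leq C\eps^2$. Along a subsequence, $y_\eps/\eps\weak\dot y$ in $\Ht^{s,2}(\Omega)$. With $q=\min\{2,p-1\}>1$ we have
\[
|a_2(F+\xi)-a_2(F)-a_2'(F)\xi|\leq C(|\xi|^q+|\xi|^p).
\]
For a test function $\varphi$ we have $D\varphi\in L^1\cap L^\infty$. So this remainder, at $\xi=Dy_\eps$, contributes $O(\eps^q)$ to $\int\psi_\eps\cdot D\varphi\,dx$. Dividing \eqref{eq:psieps} by $\eps$ and passing to the limit gives
\begin{equation}\label{eq:linearized}
D\big(a_2'(F)D\dot y-L\,Dz\big)=0\quad\text{in }\Omega\cup W_2.
\end{equation}

Fix $0\neq g\in C_c^\infty(B_2)$. By Lemma~\ref{lem:coercive}(ii) and the Lax--Milgram theorem, there is $y\in\Ht^{s,2}(\Omega)$ such that $\zeta=D(g+y)$ satisfies $D(a_2'(F)\zeta)=0$ in $\Omega$. The function $\zeta$ does not depend on $L$, and $\zeta\neq0$ a.e.\ in $B_1$ by Lemma~\ref{lem:analytic}. Testing \eqref{eq:linearized} with $g+y$ yields
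\[
\int L\,Dz\cdot\zeta\,dx=\int D\dot y\cdot a_2'(F)\zeta\,dx=0.
\]
Now take $e_0=1_Ee$ with $E\subset B_1$ measurable, and put $\mu=Dz$ and $\langle\xi,\eta\rangle=A_1\xi\cdot\eta$. By \eqref{eq:derivative}, for a.e.\ $x\in B_1$,
\[
\langle e,e\rangle\langle\mu,\zeta\rangle+(p-2)\langle e,\mu\rangle\langle e,\zeta\rangle=0\quad\text{for all }e\in\R^m.
\]
The choice $e=\mu$ gives $\langle\mu,\zeta\rangle=0$. Then $e=\mu+\zeta$ gives $\langle\mu,\mu\rangle\langle\zeta,\zeta\rangle=0$. So $Dz=0$ in $B_1$, and $z=0$ by the UCP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p>2$]
Let $\varphi\in C_c^\infty(B_1)$ be nonnegative and nonzero, let $0\neq e\in\R^m$, and put $F=(D\varphi)e$. By \eqref{eq:kernel}, $D\varphi$ has no zeros outside $B_1$. So Lemma~\ref{lem:linearize} applies, and $\psi=a_1(F)-a_2(F)$ satisfies $D\psi=0$ in $\Omega\cup W_2$.

Take a ball $B_0\Subset\Omega$ and put $\omega_k=\frac12h_k1_{B_0}F$. Lemma~\ref{lem:parametrix} gives $z_k\in Z$ with $Dz_k-\omega_k\to0$ in $L^p\cap L^\infty$. For large $k$, Lemma~\ref{lem:linearize} applies to $F_k=F+Dz_k$. By homogeneity,
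\[
a_1(F_k)-a_2(F_k)\weak\psi+(c_p-1)1_{B_0}\psi\quad\text{in }L^{p'},\qquad c_p=\tfrac12\big((\tfrac32)^{p-1}+(\tfrac12)^{p-1}\big)>1.
\]
Hence $D(1_{B_0}\psi)=0$ in $W_2$, and the UCP gives $\psi=0$ in $B_0$. Since also $D\psi=0$ in $B_0$, we conclude that $\psi\equiv0$. Thus $a_1(e)=a_2(e)$ a.e.\ outside $B_1$, for every $e$. Together with Lemma~\ref{lem:control} this proves the theorem.
\end{proof}

\section{The inverse problem with one or two measurements}\label{sec:finite}

\subsection{Nonvanishing of the field}

\begin{lemma}\label{lem:nonzero}
Let $0\neq f\in H^{s,p}$ have compact support in $\Omega_e$. Then $Du_f\neq0$ a.e.\ outside $\partial\Omega\cup\supp f$.
\end{lemma}

\begin{proof}
We have $u_f\not\equiv0$, and hence $a(Du_f)\not\equiv0$. Apply Lemma~\ref{lem:analytic}(i) to $u_f$ in $\Omega_e\setminus\supp f$, and to $a(Du_f)$ in $\Omega$.
\end{proof}

\begin{remark}
This lemma removes semicontinuity from \cite[Theorem 2.4]{KRZ23}, for all $1<p<\infty$. Suppose that $\sigma_1\geq\sigma_2$ and $\langle\Lambda_{\sigma_1}f,f\rangle=\langle\Lambda_{\sigma_2}f,f\rangle$. These numbers are the minimal energies over $f+Z$. So the solution $u_1$ for $\sigma_1$ satisfies $\int(\sigma_1-\sigma_2)|A^{1/2}Du_1|^p\,dx\leq0$. Hence $\sigma_1=\sigma_2$ a.e.\ outside $\partial\Omega\cup\supp f$.
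\end{remark}

\subsection{Singular exterior data}

Fix a ball $B=B_\rho(q_*)\Subset W$. Let $(\theta_i)_{i\geq1}$ be a sequence of unit vectors that has every unit vector as a subsequential limit, and put $q_i=q_*+2^{-i}\rho\theta_i$. An analytic function in $B$ that vanishes at all $q_i$ vanishes identically. Otherwise the lowest order homogeneous term of its Taylor series at $q_*$ would vanish on the unit sphere.

Fix a unit vector $e\in\R^m$ and an integer $N\geq s+3$, and put $\chi(x)=(\rho^2-|x-q_*|^2)_+^N$. For $0<\alpha<\min\{1,s,n/p\}$ with $s-\alpha\notin\N$, define
\[
f^\alpha(x)=\chi(x)\sum_{i=1}^\infty2^{-i}|x-q_i|^{s-\alpha}\,e.
\]

\begin{lemma}\label{lem:singular}
We have $f^\alpha\in\Ht^{s,p}(W)$. For every coefficient in $\Sm$, the solution $u$ with datum $f^\alpha$ satisfies $|Du(x)|\approx|x-q_i|^{-\alpha}$ near each $q_i$, and $Du\neq0$ a.e.\ in $\R^n\setminus\partial\Omega$.
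\end{lemma}

\begin{proof}
Let $\varphi=\vartheta|x|^{s-\alpha}$, where $\vartheta\in C_c^\infty(\R^n)$ equals $1$ on $B_{2\rho}(0)$. At infinity $\hat\varphi$ equals $c|\xi|^{-n-s+\alpha}$, with $c\neq0$, up to a rapidly decreasing term. So $|\xi|^s\hat\varphi-c|\xi|^{\alpha-n}\in L^1$, and $D\varphi=c_0|x|^{-\alpha}+O(1)$ with $c_0\neq0$. Together with \eqref{eq:kernel} and $\alpha p<n$ this gives $\varphi\in H^{s,p}$. Write
\[
\chi(x)|x-q_i|^{s-\alpha}=\chi(q_i)\varphi(x-q_i)+(\chi(x)-\chi(q_i))\varphi(x-q_i).
\]
The last terms are supported in a fixed ball and are bounded in the H\"older space $C^{s+1-\alpha}$, uniformly in $i$. Since $\alpha<1$, their images under $D$ are bounded in $L^p\cap L^\infty$. Hence $f^\alpha\in H^{s,p}$, with support in $\overline B$, and
\[
Df^\alpha=c_0\sum_i2^{-i}\chi(q_i)|x-q_i|^{-\alpha}e+O(1).
\]
The points $q_i$ are isolated and $D(u-f^\alpha)$ is analytic in $\Omega_e$. This gives the behaviour near $q_i$.

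Let $S=\{q_*,q_1,q_2,\dots\}$. The function $f^\alpha$ is analytic in $B\setminus S$, and so is $Du$ by Lemma~\ref{lem:analytic}(ii). Every component of $B\setminus S$ has some $q_i$ on its boundary; for $n=1$ this is because the $q_i$ approach $q_*$ from both sides. So $Du$ is unbounded in each component, and therefore nonzero a.e.\ in $B$. Outside $\overline B$ we use Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{Uniqueness and nonuniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $\alpha_1,\alpha_2$ as above with
\[
\alpha_2\max\{1,p-1\}<\beta:=\alpha_1\min\{1,p-1\},
\]
and put $f_k=f^{\alpha_k}$. For one of these data, with exponent $\alpha$, let $u_j$ be the solution for $\sigma_j$. Put $w_j=Du_j$, $\mu=w_1-w_2$ and
\begin{equation}\label{eq:split}
\psi=\sigma_1a(w_1)-\sigma_2a(w_2)=(\sigma_1-\sigma_2)a(w_1)+\sigma_2(a(w_1)-a(w_2)).
\end{equation}
In $W$ we have $u_1-u_2=0$ and $D\psi=0$, so $\mu$ and $\psi$ are analytic there. Fix $i$ and let $d=|x-q_i|$ be small. By \eqref{eq:ineq} and Lemma~\ref{lem:singular},
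\[
|a(w_1)|\approx d^{-\alpha(p-1)},\qquad|a(w_1)-a(w_2)|\approx d^{-\alpha(p-2)}|\mu|.
\]
For the datum $f_1$, formula \eqref{eq:split} and the boundedness of $\mu$ and $\psi$ near $q_i$ give
\[
|\sigma_1-\sigma_2|\leq C(d^{\alpha_1(p-1)}+d^{\alpha_1})\leq Cd^\beta\quad\text{a.e.\ near }q_i.
\]
This is the only use of $f_1$. The estimate is trivial if $\sigma_1=\sigma_2$ in $W$.

For the datum $f_2$ we now obtain, with $\delta=\beta-\alpha_2(p-1)>0$,
\begin{equation}\label{eq:compare}
|\psi+O(d^\delta)|\approx d^{-\alpha_2(p-2)}|\mu|\quad\text{a.e.\ near }q_i.
\end{equation}
If $p>2$, this forces $\mu(q_i)=0$ for all $i$, so $\mu=0$ in $B$. Then \eqref{eq:compare} gives $\psi(q_i)=0$, so $\psi=0$ in $B$. If $p<2$, it first forces $\psi(q_i)=0$ for all $i$, so $\psi=0$ in $B$. Then $|\mu|\leq Cd^{\beta-\alpha_2}$ near each $q_i$, so $\mu=0$ in $B$. In both cases the UCP gives $u_1=u_2$ and $\psi\equiv0$. By \eqref{eq:split}, $(\sigma_1-\sigma_2)a(w_1)=0$ a.e., and Lemma~\ref{lem:singular} finishes the proof.
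\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We use standard facts on the Dirichlet problem for $D$ with $0<s<2$; see \cite{RO16}. Put $F=Df$. By \eqref{eq:kernel}, $-F\approx(1+|x|)^{-n-s}$ outside $W$. Take a nonzero $z\in C_c^\infty(\Omega)$ with $z\leq0$, and put $\mu=Dz$. Then $\mu>0$ in $\Omega_e$, and after scaling $|\mu|\leq|F|/2$ outside $W$. Take a ball containing $\overline\Omega\cup\overline W$, and let $\psi$ be the fractional Poisson extension into it of a nonnegative bump function supported outside. Then $\psi$ is nonnegative, continuous and compactly supported, and in this ball $\psi>0$ and $D\psi=0$.

We construct $v$ with $Dv=0$ in $\Omega$, and conformal factors with
\begin{equation}\label{eq:counter}
\sigma_1J(F+\mu)=v+\psi,\qquad\sigma_2J(F)=v.
\end{equation}
Then $f+z$ and $f$ are the two solutions, and the measurements agree because $D\psi=0$ in $W$.

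Fix a large $T$. On $W\cap\{|F|\leq T\}$ put $\sigma_1=\sigma_2=\psi/(J(F+\mu)-J(F))$ and $v=\sigma_2J(F)$. On the rest of $W$ put $v=J(F)$, so that \eqref{eq:counter} gives $\sigma_2=1$ and $\sigma_1\approx1$. For smooth $f$ we take $T>\sup|F|$.

Next choose a smooth bounded open set $\Omega'\supset\overline\Omega$ whose closure misses $\overline W$. Put $v=MJ(F)$ outside $W\cup\Omega'$, and extend $v$ by solving $Dv=0$ in $\Omega'$. There $v=v_0+Mv_1$, where $v_0$ is bounded, and $v_1$ is continuous and negative on $\overline{\Omega'}$ by the maximum principle. For large $M$ we thus have $v\leq-2\psi$ and $v\approx J(F)$ outside $W$. So \eqref{eq:counter} defines conformal factors. Outside a large ball $\psi=0$ and $\mu>0$, so they are continuous and different there.
\end{proof}

\section{The inverse problem for $p=2$}\label{sec:linear}

\subsection{An entanglement principle}

Entanglement principles separate fractional Laplacians of different orders. They were introduced in \cite{FKU24} and proved on $\R^n$ in \cite{FL24,LL26}, under decay assumptions on all the functions involved. We need a version in which one function has no decay. The proof follows the moment and pole argument of \cite{FKU24,FL24}.

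\begin{lemma}\label{lem:entangle}
Let $n\geq2$ and $s\notin\N$, and let $B$ be a ball in the unbounded component of $\Omega_e$. Let $\chi,z\in L^2(\R^n)$ with $\supp z\subset\overline\Omega$. If $\chi=0$ and $D\chi+(-\Delta)^sz=0$ in $B$, then $z=0$.
\end{lemma}

\begin{proof}
Fix $j\in\N$ and an integer $l>2j+s$. For complex $\lambda$ and $x\neq0$ put
\[
\gamma(\lambda)=\Gamma(\lambda)\Gamma(\lambda+1-n/2),\qquad K_\lambda(x)=\gamma(\lambda)\,\partial_1^l|x|^{-2\lambda}.
\]
Then $\Delta K_\lambda=4K_{\lambda+1}$. Apply $\partial_1^l\Delta^k$, $k\geq0$, to the equation in $B$, and use \eqref{eq:kernel}. For $x\in B$ and $\lambda=n/2+s+k$ we get
\begin{equation}\label{eq:moments}
(K_{\lambda-s/2}*\chi)(x)=c\,(K_\lambda*z)(x),
\end{equation}
where $c\neq0$ does not depend on $k$. Let $d$ be the distance from $x$ to $\partial B$. After division by $\gamma(\lambda)$, both sides are holomorphic for $\operatorname{Re}\lambda\geq n/2+s$, and by Stirling's formula they are bounded there by $C|\lambda|^ld^{-2\operatorname{Re}\lambda}$. Their difference, multiplied by $\lambda^{-l}d^{2\lambda}$, is thus a bounded holomorphic function in a half-plane. Its zeros violate the Blaschke condition, so it vanishes. Therefore \eqref{eq:moments} holds as an identity of meromorphic functions in $2\operatorname{Re}\lambda>n/2+s-l$, where the integrals converge.

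This half-plane contains $\lambda_0=n/2-j$. The poles of $\gamma$ lie in $\frac12\mathbb Z$ and $s\notin\N$, so the left side of \eqref{eq:moments} is regular at $\lambda_0$. Since $\Gamma(\lambda+1-n/2)$ has a pole at $\lambda_0$, the function $\Gamma(\lambda)(\partial_1^l|\cdot|^{-2\lambda}*z)(x)$ must vanish there. The kernel $\Gamma(\lambda)\partial_1^l|x|^{-2\lambda}$ has the Fourier transform
\[
\pi^{n/2}2^{n-2\lambda}\Gamma(n/2-\lambda)(i\xi_1)^l|\xi|^{2\lambda-n}.
\]
This is classical for $0<\operatorname{Re}\lambda<n/2$, and it continues analytically to $\operatorname{Re}\lambda>-l/2$. Hence the distribution $u$ with $\hat u=(i\xi_1)^l|\xi|^{-2j}\hat z$ vanishes in $B$.

We have $(-\Delta)^ju=\partial_1^lz$, so $u$ is analytic in $\Omega_e$. It therefore vanishes in the unbounded component, and has compact support. Thus $(i\xi_1)^l\hat z=(\xi\cdot\xi)^j\hat u$ is an identity of entire functions. It shows that $\hat z$ vanishes to order at least $j$ at $(1,i,0,\dots,0)$. As $j$ is arbitrary, $z=0$.
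\end{proof}

\subsection{Uniqueness results}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By continuity the data agree for $f,g\in\Ht^{s,2}(W)$. Let $B\Subset W$ be a ball, $E\subset B$ measurable and $e\in\R^m$. Put $\omega_k=h_k1_Ee$ and $f_k=P\omega_k$. By Lemmas~\ref{lem:parametrix} and~\ref{lem:coercive}(i), $D(A_jDf_k)|_\Omega\to0$ in $Z^*$. So the solutions differ from $f_k$ by terms that tend to zero in $Z$, and
\[
\langle\Lambda_{A_j}f_k,f_k\rangle\to\int_EA_je\cdot e\,dx.
\]
This proves that $A_1=A_2$ a.e.\ in $W$.

Now let $B$ be the ball in the statement. Put $Y=C_c^\infty(W)$ in cases \ref{it:rough} and \ref{it:const}, and $Y=H^{s,2}$ in case \ref{it:full}. Write $u_j^f$ for the solution with coefficient $A_j$. For $f,g\in Y$ we have
\[
0=\langle(\Lambda_{A_1}-\Lambda_{A_2})f,g\rangle=\int_{\R^n\setminus B}(A_1-A_2)Du_1^f\cdot Du_2^g\,dx.
\]
So it suffices to prove that the fields $Du_j^f$, $f\in Y$, are dense in $L^2(\R^n\setminus B)$ for $j=1,2$.

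Let $\phi\in L^2(\R^n\setminus B)$ be orthogonal to them. Choose $z\in Z$ such that $\psi=\phi+A_jDz$ satisfies $D\psi=0$ in $\Omega$. For $f\in Y$,
\[
\int\psi\cdot Df\,dx=\int\psi\cdot Du_j^f\,dx=\int\phi\cdot Du_j^f\,dx+\int Dz\cdot A_jDu_j^f\,dx=0.
\]
In particular $D\psi=0$ and $\psi=A_1Dz$ in $B$. We claim that $z=0$.

In case \ref{it:rough}, both $\psi$ and $Dz$ are analytic in $B$, so $Dz=0$ in $B$. In case \ref{it:full}, $D\psi=0$ in $\R^n$, so $\psi=0$ and again $Dz=0$ in $B$. In both cases the UCP gives $z=0$.

In case \ref{it:const}, let $A_0$ be the value of $A_1$ in $B$, and put $\chi=\psi-A_0Dz$. Then $\chi=0$ and $D\chi+(-\Delta)^s(A_0z)=0$ in $B$. If $s\notin\N$, Lemma~\ref{lem:entangle} applied to each component gives $z=0$. If $s\in\N$, the operator $(-\Delta)^s$ is local, so $\chi\equiv0$ by the UCP. Then $\int A_0Dz\cdot Dz\,dx=\int\psi\cdot Dz\,dx=0$, and again $z=0$.

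Thus $\psi=\phi$, and $\phi=D\phi=0$ in $B$. By the UCP, $\phi=0$.
\end{proof}

\end{document}
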